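\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bE}{\mathbf E}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Large deviations of non-Gaussian random determinants]{Large deviations of random determinants in non-Gaussian Gram and Laguerre ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gram determinants of the first $\lfloor nt\rfloor$ columns of an $n\times n$ matrix with independent entries. For Gaussian entries, Rouault deduced from the Bartlett decomposition a large deviation principle at speed $n^2$ for times $t<1$. We consider even densities $e^{-V}$ with $|V''-1|\le\eps$, for which there is no such decomposition. When the columns are normalized, we prove that the process indexed by $t\in[C\eps,1]$ satisfies a full large deviation principle, with exactly the Gaussian rate function. Deviations of every size are covered, and so is the square matrix. The cutoff $C\eps$ is optimal up to the constant, and the Gaussian law is the only one for which it can be removed. Without normalization we obtain an explicit rate, depending on the law, for increments of slope at most $\log(1/C\eps)$.
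\end{abstract}
\maketitle

\section{Introduction}

If $B=[b_1,\dots,b_r]$ is an $n\times r$ matrix, $\det B^\top B$ is the squared volume spanned by its columns. Its quotient by $|b_1|^2\cdots|b_r|^2$ is the Hadamard ratio, known in statistics as the determinant of the sample correlation matrix. Orthogonalizing the columns one after the other writes both quantities as products of $r$ factors, which are independent when the entries are Gaussian. From this decomposition Rouault \cite{R} obtained a law of large numbers, an invariance principle and a large deviation principle (LDP) at speed $n^2$ for the logarithm of the determinant, as a process in $t=r/n$. His LDP holds for $t<1$, and he notes a one-sided estimate at $t=1$.

The fluctuations are now known far outside the Gaussian case. We refer to Nguyen and Vu \cite{NV}, Bao, Pan and Zhou \cite{BPZ}, Heiny and Parolya \cite{HP}, and to \cite{LLXZ,LSSX} for recent work. The refinements of the deviation estimates by Dal Borgo, Hovhannisyan and Rouault \cite{DHR} and by Grote, Kabluchko and Th\"ale \cite{GKT} still rest on exact product formulas. We know of no published LDP at speed $n^2$ for these determinants with independent non-Gaussian entries.

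We prove one here, for even densities whose logarithm has a second derivative within $\eps$ of the Gaussian one. The number $\eps$ is fixed. The relative entropy of the matrix with respect to a Gaussian matrix is therefore of order $n^2$, and a change of rate function could be expected. For the Hadamard ratio there is none at times $t\ge C\eps$, however large the deviation and up to $t=1$ included. At small times, on the contrary, the Gaussian rate is wrong for every non-Gaussian law.

We write the moments of the determinants as integrals over the orthogonal group and the triangular factor. We then show that, under the corresponding Gibbs measure, an entry whose own weight has been removed is asymptotically Gaussian.

Section 2 fixes the notation and Section 3 contains the statements. Section 4 discusses related work and the origin of our tools. The proofs occupy Sections 5 and 6, and a one-dimensional computation is left to the Appendix.

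\section{Notation and known facts}

We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, $\|\cdot\|$ for the operator norm and $\gamma$ for the standard normal law. All LDPs are at speed $n^2/2$, with the terminology of \cite{DZ}.

\subsection{Models and processes}
Let $\mathcal C(\eps)$ be the set of probability measures
\[
\mu(dx)=e^{W(x)}\gamma(dx),\qquad W \text{ even and } C^1,\quad W' \text{ is $\eps$-Lipschitz}.
\]
It contains, for instance, the convolution of $\gamma$ with any symmetric law on $[-\sqrt\eps,\sqrt\eps]$.

Let $b_1,\dots,b_n\in\R^n$ have independent coordinates of law $\mu$. Let $\widehat b_j$ be the component of $b_j$ orthogonal to $b_1,\dots,b_{j-1}$. For the Gram and Laguerre ensembles we put
\[
\rho^G_j=\frac{|\widehat b_j|^2}{|b_j|^2},\qquad \rho^L_j=\frac{|\widehat b_j|^2}{n},\qquad
\Theta_n(t)=\frac1n\sum_{j\le nt}\log\rho_j\quad(0\le t\le1).
\]
We omit the superscript when a formula applies to both. The Hadamard ratio of the first $\lfloor nt\rfloor$ columns is $\exp(n\Theta^G_n(t))$. It is unchanged by a dilation of $\mu$.

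A \emph{partition} is a sequence $0=t_0<t_1<\dots<t_m\le1$. Its increments are denoted by $\Theta_{n,k}=\Theta_n(t_k)-\Theta_n(t_{k-1})$.

\subsection{The Gaussian case}\label{s:gauss}
Let $\mu=\gamma$. By Bartlett's theorem, $[b_1,\dots,b_r]$ has the law of $UY$, where $U$ is Haar distributed on $O(n)$ and $Y$ is an independent $n\times r$ upper triangular matrix. The columns of $Y$ are independent, and the $j$th has density proportional to $y_j^{n-j}e^{-|y|^2/2}$ on $\R^{j-1}\times(0,\infty)$. Set
\[
\J(u)=u\log u-u+1,\qquad g^G(t,\theta)=\J(1-t+\theta)-\J(1-t)-\J(1+\theta).
\]
If $\theta_k>t_k-1$ for all $k$, Stirling's formula gives, as in \cite[Section 6]{R},
\begin{equation}\label{gauss}
\lim_n\frac2{n^2}\log\E\exp\Big(\frac{n^2}2\sum_k\theta_k\Theta^G_{n,k}\Big)=\sum_k\int_{t_{k-1}}^{t_k}g^G(t,\theta_k)\,dt .
\end{equation}
For $\Theta^L_n$ the same holds with $\J(1+\theta_k)$ added to the integrand.

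\subsection{The Bakry--\'Emery criterion}\label{s:BE}
Let $\Q=e^{-\Phi}d\mathrm{vol}$ be a probability on a geodesically convex open subset of a complete Riemannian manifold, with $\mathrm{Ric}+\mathrm{Hess}\,\Phi\ge1/3$. Let $\Psi$ be locally Lipschitz, with second derivative at most $1/6$ along unit speed geodesics in the sense of distributions. Then the probability proportional to $e^\Psi\Q$ satisfies
\begin{equation}\label{BE}
\mathrm{Ent}\,f^2\le12\,\E|\nabla f|^2,\qquad \mathrm{Var}\,f\le6\,\E|\nabla f|^2,
\end{equation}
where $\mathrm{Ent}\,f^2=\E[f^2\log(f^2/\E f^2)]$. In particular it has Gaussian concentration with absolute constants. See \cite{BE}, and \cite[Chapter 30]{V} for nonsmooth potentials.

\section{Main results}

\subsection{Moments of high order}
Let $0<\tau\le1/2$ and $\mu\in\mathcal C(\eps)$ with $\eps\le\tau/8$. Let $v(\kappa)$ be the variance of the law proportional to $e^{\kappa x^2/2}\mu(dx)$. For $0<1+\theta\le1/\tau$, the equation $\kappa v(\kappa)=\theta$ has a unique solution (see the Appendix). With this $\kappa$ we define
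\[
\mathcal S(\theta)=2\log\int e^{\kappa x^2/2}d\mu-\theta+\theta\log v(\kappa),\qquad
g^L(t,\theta)=g^G(t,\theta)+\mathcal S(\theta).
\]
For $0\le s<t\le1$ we put
\[
L_{s,t}(\theta)=\int_s^tg(u,\theta)\,du,\qquad I_{s,t}(\xi)=\sup_{\theta>t-1}\{\theta\xi-L_{s,t}(\theta)\}.
\]
In the Laguerre case the supremum is restricted to $1+\theta\le1/\tau$.

\begin{theorem}\label{t:cgf}
There is an absolute constant $c\in(0,1/8]$ with the following property. Let $0<\tau\le1/2$ and $\mu\in\mathcal C(\eps)$ with $\eps\le c\tau$. Fix a partition and numbers $\theta_k>t_k-1$. Assume that, for all $k$,
\[
1+\theta_k\ge\tau\quad\text{(Gram ensemble)},\qquad 1+\theta_k\le1/\tau\quad\text{(Laguerre ensemble)}.
\]
Then, in the corresponding ensemble,
\[
\lim_n\frac2{n^2}\log\E\exp\Big(\frac{n^2}2\sum_k\theta_k\Theta_{n,k}\Big)=\sum_kL_{t_{k-1},t_k}(\theta_k).
\]
\end{theorem}

The condition on $\eps$ does not involve the partition. In the Gram case there is no upper bound on the $\theta_k$. These two features are what a full LDP requires.

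\subsection{Gram ensemble}
The function $I^G_{s,1}$ vanishes on a half-line, so we let $\Theta^G_n$ take its values in the compact space $[-\infty,0]$. We extend $I^G_{s,t}$ by continuity: its value at $-\infty$ is $+\infty$ if $t<1$ and $0$ if $t=1$.

\begin{theorem}\label{t:G}
Let $0<\tau\le1$ and $\mu\in\mathcal C(\eps)$ with $\eps\le c\tau/2$. The processes $\{\Theta^G_n(t),\,t\in[\tau,1]\}$ satisfy an LDP in $[-\infty,0]^{[\tau,1]}$, for the topology of pointwise convergence, with good rate function
\[
\mathcal I(f)=\sup\sum_kI^G_{t_{k-1},t_k}\big(f(t_k)-f(t_{k-1})\big).
\]
The supremum is over the partitions with $t_1\ge\tau$. By convention $f(0)=0$, and $\mathcal I(f)=\infty$ if $f(t)=-\infty$ for some $t<1$. In particular the rate function does not depend on $\mu$.
\end{theorem}

For $\tau\le T<1$ it follows that $\Theta^G_n(T)$ satisfies an LDP in $\R$ with rate $I^G_{0,T}$. Thus the marginal LDP of \cite[Theorem 3.10]{R}, including its affine part, holds unchanged for $\mu$. For $T=1$ the rate vanishes on $[-\infty,-1]$, and on $(-1,0)$ it is given by
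\[
\xi=\theta\log(1+1/\theta)-1,\qquad
I^G_{0,1}(\xi)=\tfrac12\big[\theta^2\log(1+1/\theta)+\log(1+\theta)-\theta\big]\qquad(\theta>0).
\]

One would like to take $\tau=0$. This is impossible, and the relation between $\eps$ and $\tau$ has the right order.

\begin{theorem}\label{t:sharp}
\begin{enumerate}
\item Let $\mu\neq\gamma$ be any law without atoms, with mean $0$ and variance $1$. For every small enough $T>0$, the sequence $\Theta^G_n(T)$ does not satisfy the LDP with rate $I^G_{0,T}$.
\item There is an absolute $c'>0$ such that, for each $\eps\in(0,1/2]$, some $\mu\in\mathcal C(\eps)$ makes this LDP fail for every $T\in(0,c'\eps]$.
\end{enumerate}
\end{theorem}

The zero set of $I^G_{0,1}$ corresponds to a lower speed. The following elementary complement answers, for real matrices, the question raised in \cite[Remark 6.4]{R}.

\begin{prop}\label{p:low}
If $\mu$ has an even log-concave density and $x<-1$, then
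\[
\lim_n n^{-1}\log\PP(\Theta^G_n(1)\le x)=(x+1)/2 .
\]
\end{prop}

\subsection{Laguerre ensemble}
Here there is no cutoff in time and no restriction on downward deviations.

\begin{theorem}\label{t:L}
Let $\tau$ and $\mu$ be as in Theorem \ref{t:cgf}. For every partition and all real numbers $\xi_k<(L^L_{t_{k-1},t_k})'(1/\tau-1)$,
\[
\lim_{\eta\to0}\limsup_n\frac2{n^2}\log\PP\Big(\max_k|\Theta^L_{n,k}-\xi_k|<\eta\Big)=-\sum_kI^L_{t_{k-1},t_k}(\xi_k).
\]
The same holds with $\liminf$.
\end{theorem}

The condition holds whenever the slopes $\xi_k/(t_k-t_{k-1})$ are at most $\log(1/3\tau)$.

\section{Connections with other methods}

For Gaussian matrices the marginal rates can be compared with the LDP for the spectral measure \cite{BG,HiP}, as is done in \cite[Section 4]{R}. We do not have this route. For general light-tailed entries there are concentration bounds at speed $n^2$ \cite{GZ}, but they do not identify a rate. A rate function for sub-Gaussian Wigner matrices is conjectured in \cite{F}. Universality is known at speed $n$ for the largest eigenvalue of sharp sub-Gaussian matrices \cite{GH}.

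The closest predecessors of Theorem \ref{t:cgf} are in physics. Cugliandolo, Kurchan, Parisi and Ritort \cite{CKPR} and Hartnoll, Mazenc and Shi \cite{HMS} identify, by expansions, matrix models with $\pm1$ entries and spherical models at high temperature. Our weights are singular and need not be small.

Several tools in Section 5 are borrowed. Removing one weight is the cavity method of spin glass theory. Gaussianity is obtained from the operator norm of a Hessian, as in Chatterjee's version of Stein's method \cite{C}. We combine this with a semigroup representation of covariances in the spirit of Helffer and Sj\"ostrand \cite{HS}. The gain of a logarithm in \eqref{deloc} follows the idea of Talagrand's influence inequality \cite{T}.

We do not treat asymmetric laws, the Jacobi ensemble, or arbitrarily large upward slopes in the Laguerre ensemble.

\section{Proof of Theorem \ref{t:cgf}}

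Throughout this section $n$ is large and $\alpha=\tau^{-1/2}$, so that $\eps\alpha^2\le c$.

\subsection{Change of measure}
Let $r=\lfloor nt_m\rfloor$. The $k$th \emph{block} is the set of $j$ with $nt_{k-1}<j\le nt_k$. Put $\vartheta_k=0$ in the Gram case and $\vartheta_k=\theta_k$ in the Laguerre case. For $j$ in block $k$ set
\[
N_j=n(1+\theta_k),\qquad M_j=n(1+\vartheta_k).
\]
These numbers are of order $n$, and the hypotheses give
\begin{equation}\label{NM}
N_j>j,\qquad M_j\le\alpha^2\min(N_j,n).
\end{equation}

Write the $j$th column of $Y$ as $\ell_j\omega_j$. Here $\ell_j>0$, and $\omega_j$ is a unit vector of $\R^j$ whose last coordinate $\omega_{jj}$ is positive. Define a law $\Q$ for $z=(U,(\ell_j,\omega_j)_{j\le r})$ by taking all components independent, with
\[
U\text{ Haar on }SO(n),\qquad \ell_j\text{ of density}\propto\ell^{M_j-1}e^{-\ell^2/2},\qquad
\omega_j\text{ of density}\propto\omega_{jj}^{N_j-j}.
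\]
Let $X=UY$. By Section \ref{s:gauss}, the law of $X$ under $\Q$ is the Gaussian law tilted by $\exp(\frac{n^2}2\sum\theta_k\Theta_{n,k})$. When $r=n$ it is moreover conditioned on $\det X>0$, which is harmless because $W$ is even.

The tilt involves only the Gram determinants at the ends of the blocks and the product of the column norms in each block. Consequently \emph{the law of $X$ is invariant under even permutations of the rows, and of the columns within a block}.

We denote matrix positions by $e=(i,j)$. In view of \eqref{gauss}, it remains to prove that
\begin{equation}\label{goal}
\lim_n\frac2{n^2}\log\int e^{\sum_eW(X_e)}d\Q=\sum_k(t_k-t_{k-1})\big[\mathcal S(\vartheta_k)-\J(1+\vartheta_k)\big].
\end{equation}
The right side is zero in the Gram case. We prove \eqref{goal} without using that $\mu$ has mass one. Convolution of $W$ with an even mollifier supported in $[-h,h]$ changes it by at most $\eps h^2$. Both sides of \eqref{goal} are continuous under such uniform perturbations. We may therefore assume that $W$ is smooth, that $|W''|\le\eps$, and that $W'''$ is bounded.

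We measure distances by
\[
d(z,z')^2=\frac n2|U-U'|^2+\sum_j(\ell_j-\ell'_j)^2+\sum_jN_j|\omega_j-\omega'_j|^2,
\]
and use the Riemannian metric induced by $d$. The Ricci curvature of the group is $(n-2)/2n$. The tensor $\mathrm{Ric}+\mathrm{Hess}\,\Phi$ is at least $1$ on each half-line. On the $j$th hemisphere, for $j\ge2$, it is at least $((j-2)+(N_j-j))/N_j$. Hence $\Q$ satisfies the assumption of Section \ref{s:BE}.

\subsection{Concentration}
Given numbers $\lambda_e\in[0,1]$, put
\[
H=\sum_e\lambda_eW(X_e),\qquad \Xi=(\lambda_eW'(X_e))_e,\qquad \nu\propto e^H\Q .
\]
The Hessian of $H$ on the group involves $\|\Xi\|$, which is not small everywhere. We therefore replace $H$ by an upper envelope. Define
\[
\G_1=\big\{\ell_j\le3\sqrt{M_j}\ \ \forall j,\ \ \|Y\|\le C_1\alpha\sqrt n\big\},\qquad
\G=\G_1\cap\big\{\|\Xi\|\le C_2\eps\alpha\sqrt n\big\}.
\]

\begin{lem}\label{l:conc}
The absolute constants $C_1,C_2,c$ can be chosen so that the following holds. There is a probability $\wt\nu$ such that $\wt\nu$ and its conditional laws given $Y$ satisfy \eqref{BE}. It is invariant under changing the signs of two rows of $U$. Moreover, for some $\eta>0$ independent of $n$ and of the $\lambda_e$,
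\[
\nu(\cdot\,|\G)=\wt\nu(\cdot\,|\G),\qquad \nu(\G)\ge\wt\nu(\G)\ge1-e^{-\eta n},\qquad \max_e\int X_e^4\,d\nu\le C\alpha^4 .
\]
\end{lem}

\begin{proof}
\emph{The envelope.} Let $z^0\in\G_1$ and let $z$ be arbitrary. We have $X-X^0=U(Y-Y^0)+(U-U^0)Y^0$. The columns of $Y-Y^0$ are $(\ell_j-\ell_j^0)\omega_j+\ell_j^0(\omega_j-\omega_j^0)$. By \eqref{NM},
\begin{equation}\label{lip}
|Y-Y^0|+|X-X^0|\le C\alpha\,d(z,z^0),
\end{equation}
where $C$ depends only on $C_1$.

Now let $z^0\in\G$. Taylor's formula gives
\[
H(z)\le H(z^0)+\langle\Xi^0,X-X^0\rangle+\tfrac\eps2|X-X^0|^2 .
\]
Let $\zeta_j$ be the $j$th column of $(U^0)^\top\Xi^0$. Since $W'(0)=0$, we have $|\zeta_j|\le\eps\ell_j^0$. The part of $\langle\Xi^0,X-X^0\rangle$ which is linear in $z-z^0$ is
\[
l(z)=\langle\Xi^0(Y^0)^\top,U-U^0\rangle+\sum_j\big\langle\zeta_j,(\ell_j-\ell_j^0)\omega_j^0+\ell_j^0(\omega_j-\omega_j^0)\big\rangle .
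\]
The rest is at most
\[
\|\Xi^0\|\,|U-U^0|\,|Y-Y^0|+\sum_j|\zeta_j|\,|\ell_j-\ell_j^0|\,|\omega_j-\omega_j^0|\le C\eps\alpha^2d(z,z^0)^2 .
\]
Thus, with $\delta=Cc$ and $C$ depending only on $C_1,C_2$,
\[
H(z)\le h_{z^0}(z):=H(z^0)+l(z)+\delta\,d(z,z^0)^2\qquad\text{for all }z .
\]

On our manifold $h_{z^0}$ is a sum of functions of the separate components. It is affine in $U$, with a coefficient of operator norm at most $C\delta n$. It is affine in $\omega_j$, with a coefficient of norm at most $C\delta N_j$. In $\ell_j$ it has the form $\delta\ell_j^2+a\ell_j$ with $|a|\le C\delta\sqrt{M_j}$. Its second derivative along unit speed geodesics is therefore at most $C\delta$, which is less than $1/6$ for small $c$.

This bound passes to the infimum $\wt H=\inf_{z^0\in\G}h_{z^0}$. We have $\wt H\ge H$, with equality on $\G$. Let $\wt\nu\propto e^{\wt H}\Q$. Section \ref{s:BE} applies to $\wt\nu$ and to its conditional laws given $Y$. Also
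\begin{equation}\label{dom}
\nu(\cdot\,|\G)=\wt\nu(\cdot\,|\G),\qquad\nu(\G)\ge\wt\nu(\G),\qquad\nu\le\wt\nu/\wt\nu(\G).
\end{equation}

\emph{The good set is typical.} Let $S\in SO(n)$ be diagonal, with upper left $r\times r$ corner $S_r$. The maps
\[
(U,Y)\mapsto(SU,Y),\qquad (U,Y)\mapsto(US,SYS_r)
\]
preserve $\Q$, $d$, $H$ and $\G$, and they permute the functions $h_{z^0}$. So they preserve $\wt\nu$. The first map shows that $X$ and $\Xi$ have mean zero under $\wt\nu$. The second shows that the matrix $\Omega$ with columns $\sqrt{M_j}\,\omega_j$ has a diagonal mean, whose norm is then at most $\alpha\sqrt n$.

We have $|\partial_{\ell_j}\wt H|\le C\delta(\ell_j+\sqrt{M_j})$. Integration by parts gives
\[
\wt\nu(\ell_j^2)=M_j+\wt\nu(\ell_j\,\partial_{\ell_j}\wt H),
\]
so $\wt\nu(\ell_j^2)\le2M_j$ for small $c$. By concentration, all the bounds $\ell_j\le3\sqrt{M_j}$ hold outside an event of exponentially small probability.

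For unit vectors $a,b$, the function $a^\top\Omega b$ is $\alpha$-Lipschitz. A union bound over $1/4$-nets of the two spheres, each of cardinality at most $9^n$, gives $\|\Omega\|\le C\alpha\sqrt n$ with probability at least $1-e^{-n}$. Here $C$ is absolute. Since $Y=\Omega\,\mathrm{diag}(\ell_j/\sqrt{M_j})$, this fixes $C_1$ and shows that $\wt\nu(\G_1^c)$ is exponentially small.

Next let $F=a^\top\Xi b$. By \eqref{lip}, $|F(z)-F(z^0)|\le C\eps\alpha\,d(z,z^0)$ whenever $z^0\in\G_1$. The parts of $\G_1$ where $F$ is at most, or at least, its median both have measure at least $1/4$. Concentration around these two sets, together with $\wt\nu(F)=0$, gives
\[
\wt\nu(|F|>u\eps\alpha)\le Ce^{-u^2/C},
\]
where $C$ depends only on $C_1$. The same net argument fixes $C_2$. Only the constants in \eqref{BE} were used to choose $C_1$ and $C_2$, so $c$ can be chosen last.

Finally, the same argument applied to $F=X_e$ gives Gaussian tails on the scale $\alpha$. The fourth moment bound follows from \eqref{dom}.
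\end{proof}

\subsection{An entry without its weight}

\begin{lem}\label{l:clt}
Fix $\lambda\in[0,1]$ and a position $e_0=(1,j_0)$, where $j_0$ may depend on $n$. Take $\lambda_{e_0}=0$ and $\lambda_e=\lambda$ for $e\ne e_0$. Every limit point of the law of $Z=X_{e_0}$ under $\nu$ is a centered Gaussian law, possibly degenerate.
\end{lem}

\begin{proof}
In this proof the constants may depend on everything except $n$. Let $\Y=\{\|Y\|\le2C_1\alpha\sqrt n\}$. We write $\bE$, $\mathbf{Var}$ and $\mathbf{Ent}$ for expectation, variance and entropy under $\nu(\cdot\,|\Y)$. Put $K=1+\|\Xi\|/\sqrt n$. Then $K\le C$ on $\G$. On $\Y$ we have $K\le C\sqrt n$, because $\|\Xi\|\le|X|\le\sqrt n\|Y\|$.

\smallskip
\emph{Step 1: derivatives and functional inequalities.}
A \emph{direction} is a pair $p=(A,E)$, with $A$ antisymmetric and $E$ upper triangular, normed by $|p|^2=\frac n2|A|^2+|E|^2$. Let
\[
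D_pf=\frac{d}{dh}\Big|_{h=0}f(e^{hA}U,Y+hE).
\]
Let $Df$ be the linear form $p\mapsto D_pf$, and $D^2f$ the bilinear form $(q,p)\mapsto D_qD_pf$.

The elementary antisymmetric matrices divided by $\sqrt n$ form an orthonormal basis $(A_\beta)$ of the directions with $E=0$. They satisfy $\sum_\beta A_\beta^\top A_\beta\le I$. Write $D_\beta=D_{(A_\beta,0)}$ and
\[
\Delta=\sum_\beta D_\beta^2,\qquad\Gamma(f,g)=\sum_\beta D_\beta f\,D_\beta g .
\]
The metric of the group is bi-invariant. Hence $D_p$ commutes with $\Delta$, and
\[
D_p\Gamma(f,g)=\Gamma(D_pf,g)+\Gamma(f,D_pg).
\]

Call $f$ \emph{tame} if $|f|+|Df|\le e^{O(\sqrt n)}$ on $\Y$. For tame $f$,
\begin{equation}\label{lsi}
\mathbf{Var}\,f+\mathbf{Ent}\,f^2\le C\,\bE|Df|^2+e^{-\eta n/2}.
\end{equation}
To see this, multiply $f$ by a Lipschitz function of $\|Y\|$ equal to $1$ on $\G$ and to $0$ outside $\Y$, and apply \eqref{BE} to $\wt\nu$. On $\Y$ the Riemannian gradient of $f$ is at most $C|Df|$, since $\ell_j\le\|Y\|\le C\sqrt{N_j}$. Both $\wt\nu$ and $\nu(\cdot\,|\Y)$ are within $e^{-\eta n}$ of $\nu(\cdot\,|\G)$ in total variation. This gives \eqref{lsi}.

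Suppose in addition that $f$ is odd under the change of sign of the first two rows. Then $\wt\nu(f|Y)=0$, and the conditional Poincar\'e inequality gives in the same way
\begin{equation}\label{poin}
\bE f^2\le6\,\bE\,\Gamma(f,f)+e^{-\eta n/2}.
\end{equation}

\smallskip
\emph{Step 2: pointwise bounds on $\Y$.}
Let $p=(A,E)$ and $q=(A',E')$ be unit directions. Let $w$ be antisymmetric, put $\sigma=\sqrt n|w|$, and write $D_w=D_{(w,0)}$. Then
\begin{gather*}
D_pX=AX+UE,\qquad D_qD_pX=A\,D_qX+A'UE,\\
D_wD_pX=AwX+wUE,\qquad D_wD_qD_pX=A\,D_wD_qX+A'wUE .
\end{gather*}
Thus $|D_pX|\le C$. The nuclear norm of a product is at most the product of the Hilbert--Schmidt norms. So $D_qD_pX$ and $D_wD_qD_pX$ have nuclear norms at most $Cn^{-1/2}$ and $C\sigma/n$. In particular
\begin{equation}\label{D2H}
\|D^2H\|\le CK .
\end{equation}
For any matrix $F$ we also have the following bounds, where the sums run over orthonormal bases:
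\begin{equation}\label{sums}
\sum_\beta|A_\beta F|^2\le|F|^2,\qquad\sum_E|wUE|^2\le\sigma^2,\qquad
\sum_p\big(|D_wD_pX|^2+|wD_pX|^2\big)\le C\sigma^2 .
\end{equation}
Now $\langle F,D_qD_pX\rangle=-\langle AF,D_qX\rangle-\langle A'F,UE\rangle$. Hence this bilinear form has operator norm at most $Cn^{-1/2}|F|$ and Hilbert--Schmidt norm at most $C|F|$. Taking for $F$ a matrix unit gives
\begin{equation}\label{init}
|DZ|+|D^2Z|\le C,\qquad\|D^2Z\|\le Cn^{-1/2}.
\end{equation}

Consider the bilinear form $T_w(q,p)=D_wD_qD_pH$. Let $\Xi'=(\lambda_eW''(X_e))_e$, and let $\circ$ denote the entrywise product. Then
\begin{align*}
T_w(q,p)={}&\sum_e\lambda_eW'''(X_e)(wX)_e(D_pX)_e(D_qX)_e+\langle\Xi'\circ wX,D_qD_pX\rangle\\
&+\langle\Xi'\circ D_pX,D_wD_qX\rangle+\langle\Xi'\circ D_qX,D_wD_pX\rangle+\langle\Xi,D_wD_qD_pX\rangle .
\end{align*}
The first term is a diagonal form composed with bounded maps, and $e_0$ does not contribute to it. The second was treated above, with $|F|\le C\sigma$. The last equals $-\langle A\Xi,D_wD_qX\rangle-\langle A'\Xi,wUE\rangle$.

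So each term of the second line is built from pairings of two linear maps. One has norm at most $CK$. The other has norm at most $C\sigma n^{-1/2}$ and, by \eqref{sums}, Hilbert--Schmidt norm at most $C\sigma$. We conclude that
\begin{equation}\label{T}
|T_w|\le CK\sigma,\qquad\|T_w\|\le C\max_{e\ne e_0}|(wX)_e|+CK\sigma n^{-1/2}.
\end{equation}

\smallskip
\emph{Step 3: the semigroup.}
For fixed $Y$, let $(P_u)$ be the Markov semigroup on $SO(n)$ with generator $\mathcal A=\Delta+\Gamma(H,\cdot)$. It is reversible for $\nu(\cdot\,|Y)$, hence for $\bE$. Fix $u_*<\infty$. The estimates below are uniform in $u\le u_*$. Set
\[
\phi_u=P_uZ,\qquad w_u=\sum_\beta(D_\beta\phi_u)A_\beta,\qquad R=w_uX=\big(\Gamma(\phi_u,X_e)\big)_e .
\]
The function $\phi_u$ is smooth in $(U,Y)$, and $\sqrt n|w_u|\le C|D\phi_u|$. By Step 1,
\begin{align}
(\partial_u-\mathcal A)D_p\phi_u&=\Gamma(D_pH,\phi_u),\notag\\
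(\partial_u-\mathcal A)D_qD_p\phi_u&=\Gamma(D_qH,D_p\phi_u)+\Gamma(D_pH,D_q\phi_u)+T_{w_u}(q,p).\label{evol}
\end{align}
By \eqref{D2H}, the right side of the first equation has norm at most $CK|D\phi_u|$. The two $\Gamma$ terms in \eqref{evol} are matrix products. Their operator norms are at most $CK\|D^2\phi_u\|$, and their Hilbert--Schmidt norms at most $CK|D^2\phi_u|$.

The operator $P_u$ is a contraction on $L^\infty$ and on $L^2$, also for functions with values in a normed space. Apply Duhamel's formula and Gronwall's lemma in $L^\infty(\Y)$, using \eqref{init}, \eqref{T} and $K\le C\sqrt n$. This gives
\[
|\phi_u|+|D\phi_u|+|D^2\phi_u|\le e^{C\sqrt n}\quad\text{on }\Y .
\]
Hence $\phi_u$ and the entries $R_e$ are tame, and $\G^c$ contributes an exponentially small amount to all the $L^2$ norms that we use. We may therefore repeat the argument in $L^2$ with $K\le C$. It gives
\begin{equation}\label{L2}
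\bE|D\phi_u|^2+\bE|D^2\phi_u|^2\le C .
\end{equation}

\smallskip
\emph{Step 4: the entries of $R$ other than $e_0$ are small.}
We have $D_pR=(D_pw_u)X+w_uD_pX$. From \eqref{sums} and \eqref{L2},
\[
\sum_e\bE R_e^2\le C,\qquad\sum_e\bE|DR_e|^2\le C .
\]

Under the diffusion, $X$ is itself a Markov process. So $\phi_u$ and $R$ are functions of $X$. Consider the even permutations of the rows which fix row $1$, and the even permutations of the columns within blocks which fix column $j_0$. They preserve $H$, $Z$, $\|X\|=\|Y\|$ and the law of $X$. They also commute with $\Delta$ and $\Gamma$. Hence $\bE R_e^2$ is constant on their orbits. The orbit of any $e\ne e_0$ has at least $n/C$ elements, so $\bE R_e^2\le C/n$ for $e\ne e_0$.

Since $x\log x\ge-1$, it follows that for these $e$
\[
\mathbf{Ent}\,R_e^2\ge\log(\sqrt n/C)\ \bE\big[R_e^2\,;\,R_e^2>n^{-1/2}\big]-\bE R_e^2 .
\]
Summing over $e\ne e_0$ and using \eqref{lsi}, we get
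\begin{equation}\label{deloc}
\bE\max_{e\ne e_0}R_e^2\le n^{-1/2}+C/\log n .
\end{equation}

By \eqref{T}, $\bE\|T_{w_u}\|^2\to0$. Apply Duhamel's formula to \eqref{evol} once more, now with the operator norm. With \eqref{init} it yields $\bE\|D^2\phi_u\|^2\to0$. Finally,
\[
|D\Gamma(Z,\phi_u)|\le\|D^2Z\|\,|D\phi_u|+|DZ|\,\|D^2\phi_u\|,
\]
so \eqref{lsi} gives
\begin{equation}\label{var0}
\sup_{u\le u_*}\mathbf{Var}\,\Gamma(Z,\phi_u)\to0 .
\end{equation}

\smallskip
\emph{Step 5: Stein's identity.}
Let $\psi$ be $C^1$ with bounded derivative. Reversibility and \eqref{var0} give
\[
\bE[(Z-\phi_{u_*})\psi(Z)]=\int_0^{u_*}\bE[\psi'(Z)\Gamma(Z,\phi_u)]\,du=a_n\,\bE\psi'(Z)+o(1),
\]
where $a_n$ does not depend on $\psi$.

The function $\phi_u$ is odd under the change of sign of the first two rows, and $\frac d{du}\bE\phi_u^2=-2\bE\Gamma(\phi_u,\phi_u)$. By \eqref{poin},
\[
\bE\phi_{u_*}^2\le e^{-u_*/3}\,\bE Z^2+o(1).
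\]
The choice $\psi(x)=x$ shows that $|a_n-\bE Z^2|\le e^{-u_*/6}\bE Z^2+o(1)$. Letting $n$ and then $u_*$ tend to infinity, we obtain
\[
\bE[Z\psi(Z)]-\bE Z^2\;\bE\psi'(Z)\to0 .
\]
The fourth moment of $Z$ is bounded and $\nu(\Y)\to1$. Every limit law thus satisfies Stein's identity, and is centered Gaussian.
\end{proof}

\subsection{End of the proof}
Let $\nu_\lambda$ be the measure $\nu$ with $\lambda_e=\lambda$ for all $e$. Then
\begin{equation}\label{interp}
\log\int e^{\sum_eW(X_e)}d\Q=\int_0^1\sum_e\nu_\lambda\big(W(X_e)\big)\,d\lambda .
\end{equation}
All entries of block $k$ have the same law under $\nu_\lambda$. Let $Z=X_{(1,j)}$ be one of them. Integration by parts in $\ell_j$ and exchangeability of the rows give
\begin{equation}\label{ward}
\nu_\lambda\big(Z^2-\lambda ZW'(Z)\big)=M_j/n=1+\vartheta_k .
\end{equation}

The law of $Z$ under $\nu_\lambda$ is the law in Lemma \ref{l:clt}, multiplied by $e^{\lambda W}$ and normalized. Both laws have bounded fourth moments by Lemma \ref{l:conc}. By tightness, the normalizing constants stay away from $0$ and $\infty$. The identity \eqref{ward} passes to the limit and excludes the point mass at $0$.

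Every limit point is therefore of the form $\pi\propto e^{\kappa x^2/2+\lambda W}\gamma$, and it satisfies \eqref{ward}. By the Appendix this determines $\pi$, and $2\pi(W)=\partial_\lambda\mathcal S_\lambda(\vartheta_k)$, where $\mathcal S_0(\vartheta)=\J(1+\vartheta)$ and $\mathcal S_1=\mathcal S$. Dominated convergence in \eqref{interp} proves \eqref{goal}. \qed

\section{Proofs of the other results of Section 3}

\subsection{Proof of Theorems \ref{t:G} and \ref{t:L}}
In the Gram case we use Theorem \ref{t:cgf} with $\tau/2$ in place of $\tau$, and we fix a partition with $t_1\ge\tau$. All values $\theta_k>t_k-1$ are then admissible. We estimate the probability that $(\Theta_{n,k})_k$ lies in a small neighborhood of $(\xi_k)_k$.

\emph{Upper bound.} Chebyshev's exponential inequality and Theorem \ref{t:cgf} give the rate $\sum_kI_{t_{k-1},t_k}(\xi_k)$. If $\xi_k=-\infty$ and $t_k<1$, we use some $\theta_k<0$. If $\xi_m=-\infty$ and $t_m=1$, we discard the last increment.

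\emph{Lower bound.} Suppose first that $\xi_k=L'_{t_{k-1},t_k}(\theta_k)$ for all $k$, with $(\theta_k)$ in the interior of the admissible set. The limit in Theorem \ref{t:cgf} is differentiable there. Under the tilted law the increments thus converge in probability to $(\xi_k)$. Changing the measure back gives the lower bound with rate $\sum_k(\theta_k\xi_k-L_{t_{k-1},t_k}(\theta_k))$.

In the Gram case $L'_{s,t}(\theta)\to0$ as $\theta\to\infty$, and $I_{s,t}(0)=\infty$. In both ensembles, it therefore remains to treat the intervals $[s,t]$ of the partition on which
\[
\xi\le\xi_*:=\int_s^t\partial_\theta g(u,t-1)\,du .
\]
There $I_{s,t}(\xi)=(t-1)\xi-L_{s,t}(t-1)$. By continuity we may assume $-\infty<\xi<\xi_*$.

We refine the partition. For small $h>0$, give $[s,t-h]$ the parameter $t-1$. Cut $[t-h,t]$ into $N$ equal pieces. Give the piece with right endpoint $t'$ a parameter in $(t'-1,\,t-1+h)$. For these parameters
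\[
\partial_\theta g(u,\theta)=\log(1-u+\theta)+O(1).
\]
Consider the sum of the derivatives $L'$ over the $N+1$ intervals. It tends to $\xi_*$ when all the parameters tend to $t-1$. When the parameters of the pieces approach their lower limits, it is at most $C+h\log(Ch/N)$, which is less than $\xi$ for large $N$. Some choice of parameters therefore makes the sum equal to $\xi$.

The increments on the $N$ pieces are then negative, with bounded sum. Their parameters are within $h$ of $t-1$, and $g$ is bounded there. The first case, applied to the refined partition, gives on $[s,t]$ the rate
\[
(t-1)\xi-L_{s,t}(t-1)+O(h).
\]
Letting $h\to0$ completes the lower bound, and proves Theorem \ref{t:L}.

In the Gram case the space $[-\infty,0]^m$ is compact, so the local bounds give an LDP for the increments. Partial sums are continuous on this space. The contraction principle and the Dawson--G\"artner theorem \cite[Theorems 4.2.1 and 4.6.1]{DZ} yield Theorem \ref{t:G}. \qed

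\subsection{Proof of Theorem \ref{t:sharp}}
(1) We use Shannon's extremal property of the Gaussian channel. Let $x\sim\mu$ and $x'\sim\gamma$ be independent, and put $y=x+x'$. This variable has variance $2$ and is not Gaussian. Hence the mutual information $\iota$ of $x$ and $y$ satisfies $2\iota<\log2$.

Draw a vector $\mathbf y=(y_1,\dots,y_n)$ of independent copies of $y$. Given $\mathbf y$, draw the entries of an $n\times r$ matrix independently, where $r=\lfloor nT\rfloor$. In row $i$ use the law of $x$ given $y=y_i$. The resulting law $\PP'$ of the matrix has relative entropy at most $nr\iota$ with respect to $\PP$.

In this construction, for each $j$, the law of large numbers gives $|b_j-\mathbf y/2|^2/|b_j|^2\to1/2$. So the squared distances of the normalized columns to the line $\R\mathbf y$ have sum at most $r(1/2+o(1))$, in probability. This sum bounds the sum of all eigenvalues of their Gram matrix except the largest. The largest is at most $r$. By the arithmetic--geometric mean inequality, $\PP'(\Theta^G_n(T)\le-Ta)\to1$ for every $a<\log2$. The entropy inequality gives
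\[
\liminf_n\frac2{n^2}\log\PP(\Theta^G_n(T)\le-Ta)\ge-2T\iota .
\]
Choose $a<\log2$ and $\theta\in(-1,0)$ with $|\theta|a>2\iota$. Since $g^G(0,\theta)=0$,
\[
\inf_{\xi\le-Ta}I^G_{0,T}(\xi)\ge|\theta|Ta-L^G_{0,T}(\theta)=T(|\theta|a+o(1))\qquad(T\to0).
\]
The large deviation upper bound therefore fails for small $T$.

\smallskip
(2) Let $a=\eps/4\pi^2$ and $W(x)=a\cos2\pi x-a_0$, where $a_0$ normalizes $\mu$. Then $\mu\in\mathcal C(\eps)$ and $a_0\le ae^{-2\pi^2}+a^2\le a/4$. Hence
\[
W(x)\ge\tfrac34a-\tfrac\eps2(x-1)^2 .
\]
Let $\Q$ be the measure of Section 5 for the Gram ensemble, with one block, $t_1=T$ and $\theta=2T-1$. Thus $N_j=2Tn$. Let $\mathbf 1=(1,\dots,1)^\top$, and let $\mathbf e$ be the first basis vector. Consider the event
\[
\mathcal E=\big\{|U\mathbf e-\mathbf 1/\sqrt n|\le h,\quad |\omega_j-\mathbf e|\le h\ \text{ and }\ |\ell_j/\sqrt n-1|\le h\ \ \forall j\big\}.
\]
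On $\mathcal E$ every column of $X$ is within $3h\sqrt n$ of $\mathbf 1$. For a small absolute $h$, it follows that $\sum_eW(X_e)\ge anr/2$.

The condition on $\omega_j$ has probability at least $C^{-N_j}$. Indeed it holds on a cap of radius $h/8$ on which $\omega_{jj}\ge h/8$. Consequently $\Q(\mathcal E)\ge\exp(-CT^2n^2-Cn)$, with $C$ absolute. By \eqref{gauss} at the parameter $3T/2-1$, there is a constant $M$ such that $\Q(\Theta^G_n(T)<-M)\le\Q(\mathcal E)/2$ for large $n$. Therefore
\[
\liminf_n\frac2{n^2}\log\E\Big[e^{n^2\theta\Theta^G_n(T)/2}\,;\ \Theta^G_n(T)\ge-M\Big]\ge L^G_{0,T}(\theta)+aT-2CT^2 .
\]
If the LDP held, Varadhan's upper bound on $[-M,0]$ would bound the left side by
\[
\sup_\xi\big(\theta\xi-I^G_{0,T}(\xi)\big)\le L^G_{0,T}(\theta).
\]
This is impossible when $T<a/2C$. \qed

\subsection{Proof of Proposition \ref{p:low}}
We may assume that $\mu$ has variance one. The marginals of $b_j$ of dimension one or two are isotropic, even and log-concave. Their densities are therefore bounded above, and bounded below near the origin, by absolute constants.

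Put $d=n-j+1$ and $\zeta_j=n\rho^G_j/d$. By Stirling's formula,
\[
n\Theta^G_n(1)=\sum_j\log\zeta_j-n+o(n).
\]
Condition on the first $j-1$ columns, and let $u_1,\dots,u_d$ be an orthonormal basis of the orthogonal complement of their span. By symmetry $\zeta_j$ has conditional mean one. By Chebyshev's inequality it tends to one in probability as $d\to\infty$, uniformly in the conditioning. Convexity gives
\[
(|\widehat b_j|^2/d)^{-p}\le d^{-1}\sum_i|\langle b_j,u_i\rangle|^{-2p}.
\]
With H\"older's inequality, this bounds the conditional mean of $\zeta_j^{-p}$ for every $p\in(0,1/2)$. By uniform integrability, this mean tends to one uniformly as $d\to\infty$. Hence $\E\prod_j\zeta_j^{-p}\le e^{o(n)}$. The upper bound follows from Markov's inequality on letting $p\uparrow1/2$.

For the lower bound, $\prod_{j<n}\zeta_j\le2$ with probability at least $1/2$. Let $u$ be a unit normal to the first $n-1$ columns, and let $u'\perp u$ be a unit vector. By the density bounds there is $a>0$ such that, for small $h$,
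\[
\PP\big(|\langle b_n,u\rangle|\le h,\ |\langle b_n,u'\rangle|\ge a\ \big|\ b_1,\dots,b_{n-1}\big)\ge ah .
\]
On this event $\rho^G_n\le h^2/a^2$. It suffices to take $h=e^{n(x'+1)/2}$ with $x'<x$, and to let $x'\uparrow x$. \qed

\section{Appendix: the function $\mathcal S$}

Let $\lambda\in[0,1]$ and $V=x^2/2-\lambda W$. Let $\pi_\kappa$ be the probability proportional to $e^{\kappa x^2/2+\lambda W}\gamma$. We consider the values of $\kappa$ for which it exists and has finite variance $v$. They include all $\kappa<1-\eps$. Integration by parts gives
\[
\pi_\kappa(xV')=1+\kappa v,\qquad\text{whence}\qquad(1-\eps)v\le1+\kappa v\le(1+\eps)v .
\]
The function $xV'(x)$ is even and strictly increasing in $|x|$. So $1+\kappa v$ is strictly increasing in $\kappa$, with positive derivative for $\kappa<1-\eps$. It tends to $0$ as $\kappa\to-\infty$. At $\kappa=1-2\eps$ we have $v\ge1/3\eps$, so that $1+\kappa v>1/\tau$.

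For $0<1+\vartheta\le1/\tau$, the equation $\pi_\kappa(xV')=1+\vartheta$, that is $\kappa v=\vartheta$, thus has a unique solution. It is smooth in $(\lambda,\vartheta)$, and by strict monotonicity it is continuous under uniform perturbations of $W$. Put
\[
\mathcal S_\lambda(\vartheta)=2\log\int e^{\kappa x^2/2+\lambda W}d\gamma-\vartheta+\vartheta\log v .
\]
Differentiating, and using $v\,d\kappa+\kappa\,dv=d\vartheta$, we find
\[
\partial_\lambda\mathcal S_\lambda=2\pi_\kappa(W),\qquad\partial_\vartheta\mathcal S_\lambda=\log v=\log(1+\vartheta)+O(\eps).
\]
For $\lambda=0$ we have $v=1+\vartheta$ and $\mathcal S_0(\vartheta)=\J(1+\vartheta)$. For $\lambda=1$ we recover $\mathcal S$.

\begin{thebibliography}{99}
\small
\bibitem{BE} D. Bakry and M. \'Emery. Diffusions hypercontractives. \emph{S\'eminaire de Probabilit\'es XIX} (1985).
\bibitem{BPZ} Z. Bao, G. Pan and W. Zhou. The logarithmic law of random determinant. \emph{Bernoulli} 21 (2015).
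\bibitem{BG} G. Ben Arous and A. Guionnet. Large deviations for Wigner's law and Voiculescu's non-commutative entropy. \emph{Probab. Theory Related Fields} 108 (1997).
\bibitem{C} S. Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143 (2009).
\bibitem{CKPR} L. Cugliandolo, J. Kurchan, G. Parisi and F. Ritort. Matrix models as solvable glass models. \emph{Phys. Rev. Lett.} 74 (1995).
\bibitem{DHR} M. Dal Borgo, E. Hovhannisyan and A. Rouault. Mod-Gaussian convergence for random determinants. \emph{Ann. Henri Poincar\'e} 20 (2019).
\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer (1998).
\bibitem{F} \emph{Formal large deviation principle for sub-Gaussian Wigner matrices}. Preprint, arXiv:2612.48245.
\bibitem{GKT} J. Grote, Z. Kabluchko and C. Th\"ale. Limit theorems for random simplices in high dimensions. \emph{ALEA} 16 (2019).
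\bibitem{GH} A. Guionnet and J. Husson. Large deviations for the largest eigenvalue of Rademacher matrices. \emph{Ann. Probab.} 48 (2020).
\bibitem{GZ} A. Guionnet and O. Zeitouni. Concentration of the spectral measure for large matrices. \emph{Electron. Commun. Probab.} 5 (2000).
\bibitem{HMS} S. Hartnoll, E. Mazenc and Z. Shi. Topological order in matrix Ising models. arXiv:1908.07058.
\bibitem{HP} J. Heiny and N. Parolya. Log determinant of large correlation matrices under infinite fourth moment. arXiv:2112.15388.
\bibitem{HS} B. Helffer and J. Sj\"ostrand. On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.} 74 (1994).
\bibitem{HiP} F. Hiai and D. Petz. Eigenvalue density of the Wishart matrix and large deviations. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 1 (1998).
\bibitem{LLXZ} Y. Li, Z. Liu, J. Xie and W. Zhou. The logarithmic law of sample correlation matrices. arXiv:2603.19800.
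\bibitem{LSSX} S.-H. Liu, Q.-M. Shao, H. Shi and J.-Y. Xu. Universality transitions in the logarithmic law of random determinants beyond the fourth moment. arXiv:2609.11688.
\bibitem{NV} H. Nguyen and V. Vu. Random matrices: law of the determinant. \emph{Ann. Probab.} 42 (2014).
\bibitem{R} A. Rouault. Asymptotic behavior of random determinants in the Laguerre, Gram and Jacobi ensembles. \emph{ALEA} 3 (2007). arXiv:math/0607767.
\bibitem{T} M. Talagrand. On Russo's approximate zero-one law. \emph{Ann. Probab.} 22 (1994).
\bibitem{V} C. Villani. \emph{Optimal Transport, Old and New}. Springer (2009).
\end{thebibliography}

\end{document}
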